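\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand\bA{\mathbb{A}}
\newcommand\DD{\mathbb{D}}
\newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\fS{\mathfrak{S}}
\newcommand\an{\mathrm{an}}
\newcommand\rig{\mathrm{rig}}
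\newcommand\Fr{\mathrm{Fr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Sht{\mathrm{Sht}}
\newcommand\Tay{\mathrm{Tay}}
\newcommand\pr{\mathrm{pr}}
\newcommand\spe{\mathrm{sp}}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}

\title{Bounded families of shtukas have removable singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Oswal and Pappas on function field analogues of Borel's extension theorem. Over any complete non-archimedean field, an analytic map from the punctured disc to a moduli space of local $\cG$-shtukas always extends across the puncture. A map to a quasi-projective moduli space of global $\cG$-shtukas with generic legs extends if and only if it is bounded. In particular, the projective moduli spaces satisfy Borel's algebraicity theorem and are hyperbolic. For Drinfeld's non-proper moduli spaces of large level, the extension theorem fails for every compactification.
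\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Borel \cite{Bo} proved that a holomorphic map from a product of discs and punctured discs to a Shimura variety of torsion-free level extends to the Baily--Borel compactification. It follows that every holomorphic map from an algebraic variety to such a Shimura variety is algebraic. Several non-archimedean versions are known.
\begin{enumerate}
\item Cherry \cite{Ch2} proved the extension theorem for maps to curves of genus at least two. Sun \cite{Su} proved the algebraicity theorem for moduli of curves in characteristic zero.
\item Over discretely valued $p$-adic fields, Oswal, Shankar and Zhu \cite{OSZ} treated Shimura varieties of abelian type and Rapoport--Zink spaces. Bakker, Oswal, Shankar and Yao \cite{BOSY} obtained results for exceptional Shimura varieties and, assuming good reduction, for geometric period images.
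\item Over the same fields, Oswal and Pappas \cite{OP} proved the extension theorem for all moduli spaces of $p$-adic shtukas with one leg. They deduced that maps from rational curves to these spaces are constant.
\end{enumerate}

In \cite[\S4, Question 3]{OP} they ask whether the extension and hyperbolicity properties hold for the function field analogues of these spaces: the moduli of global shtukas, and the moduli of local shtukas of Hartl and Viehmann. They note that the global question still needs a precise formulation.

The $p$-adic proofs do not carry over. They use the $p$-adic Riemann--Hilbert correspondence, and the fact that a finite \'etale cover of the punctured disc is of Kummer type near the puncture. In characteristic $p$ such a cover need not even extend to a ramified cover of the disc.

\subsection{Results and proof outline}
We show that the local question has a positive answer (Theorem \ref{th:local}). The global question has a positive answer for projective moduli spaces (Theorem \ref{th:proj}), and more generally for bounded maps (Theorem \ref{th:global}). Without boundedness the answer is negative (Proposition \ref{p:counter}). The positive results allow any reductive group, any bound on the modifications, and any complete ground field. In the global case no integral model is used, and the shtukas may have bad reduction.

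The proof has two parts. The first is a Schwarz lemma for families of lattices in a fixed Frobenius module. Modulo the $q^m$-th power of the ideal of a point, such a family is constant up to poles at the first $m$ Frobenius translates of the legs. The classical Schwarz lemma then bounds the principal part at the $m$-th translate by $O(\lambda^{q^m})$, where $\lambda$ is small but the implied constant depends on the family. The Frobenius equation carries this estimate back to the leg and extracts a $q^m$-th root, so the constant disappears as $m\to\infty$. The resulting uniform estimate settles the local case. That quasi-isogenies have their poles along the Frobenius orbit of the leg is familiar from \cite{GL,Ha}.

In the second part we show that, after a tame cover, a bounded family of global shtukas has trivial Tate module on a punctured disc of uniform radius. It is then a family of lattices, and the first part applies. This step uses the convexity of the different, as in the work of Gabber--L\"utkebohmert \cite{Lu} and Ramero \cite{Ra}, and a form of Dwork's transfer principle.

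We do not treat legs at closed points of the curve. Our unbounded counterexamples consist of reducible shtukas, and we do not know whether unbounded families of irreducible shtukas of sufficiently deep level are always meromorphic.

\section{Definitions and statements}
Let $K\supset\FF_q$ be a field of characteristic $p$, complete for a nontrivial non-archimedean absolute value. A {\em test field} is a complete algebraically closed extension $L$ of $K$. Rigid spaces are separated, and varieties are reduced, separated and of finite type. We write $\DD$ for the closed unit disc, with coordinate $z$, and $\DD^\times=\DD\smallsetminus\{0\}$. A morphism of rigid spaces is {\em bounded} if its image lies in a finite union of affinoid open subsets.

For a rigid space $Z$, the {\em Kobayashi semidistance} \cite{Ch1} between $y,y'\in Z(L)$ is the infimum of $\sum_j|a_j-b_j|$ over all chains of morphisms $f_1,\dots,f_m:\DD_L\to Z_L$ with $f_1(a_1)=y$, $f_j(b_j)=f_{j+1}(a_{j+1})$ and $f_m(b_m)=y'$. We call $Z$ {\em Kobayashi hyperbolic} if it is nonzero for all test fields $L$ and all $y\ne y'$.

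\subsection{Moduli of local shtukas}\label{ss:local}
Let $\cG$ be a parahoric group scheme over $\FF_q[[t]]$. Fix $b\in\cG(\ov\FF_q((t)))$ and a bound in the sense of \cite[Definition 2.2]{HV}. Let $\cM$ be the moduli space of local $\cG$-shtukas satisfying this bound, together with a quasi-isogeny modulo $\zeta$ to the constant local shtuka defined by $b$. Here $\zeta$ is the leg. By \cite[Theorem 4.18]{AH1}, $\cM$ is a separated formal scheme, locally formally of finite type over a finite extension $\breve R$ of $\ov\FF_q[[\zeta]]$.

We use only the following property of the bound. There are a closed embedding $\cG\hookrightarrow\GL_n$ and an integer $c\ge1$ such that the Frobenius $\tau$ of the associated local shtuka of rank $n$ and its inverse have poles of order at most $c$ along $t=\zeta$.

\begin{theorem}\label{th:local}
Let $K$ be a complete extension of $\breve R[1/\zeta]$. Let $Z$ be a rigid space finite over $\cM^{\rig}_K$, for example the covering attached to an open subgroup of $\cG(\FF_q[[t]])$.
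\begin{enumerate}
\item For any reduced rigid space $Y$, every morphism $\DD^\times\times Y\to Z$ extends uniquely to $\DD\times Y$.
\item For any connected variety $V$ over a test field $L$, every morphism $V^{\an}\to Z_L$ is constant.
\item $Z$ is Kobayashi hyperbolic.
\end{enumerate}
\end{theorem}
Applying (1) repeatedly gives the extension of maps defined on $(\DD^\times)^a\times\DD^{a'}$.

\subsection{Moduli of global shtukas}
Let $X$ be a smooth projective geometrically connected curve over $\FF_q$, with function field $F$. Now let $\cG$ be a smooth affine group scheme over $X$ which has connected reductive generic fiber and is parahoric at every closed point. For a scheme $S$ write $\sigma=\mathrm{id}_X\times\Fr_S$.

Fix distinct points $x_1,\dots,x_r\in X(K)$, with $r\ge1$. A {\em $\cG$-shtuka} with legs $x_i$ over a $K$-scheme $S$ is a $\cG$-torsor $\cE$ on $X\times S$ with an isomorphism $\tau:\sigma^*\cE\to\cE$ defined away from the legs. For a finite subscheme $N\subset X$ avoiding the legs, a {\em level $N$ structure} is a $\tau$-invariant trivialization of $\cE$ on $N\times S$. Let $\Sht_{\cG,N}$ be the moduli ind-stack over $K$. Bounds on $\tau$ define closed substacks which are Deligne--Mumford and locally of finite type \cite{Va,AH2}.

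\begin{defn}
The legs are {\em independent} if the points $\Fr^j(x_i)$, for $j\ge0$ and $1\le i\le r$, are pairwise distinct. A {\em shtuka variety} is a quasi-projective variety $Z$ over $K$ with a morphism $Z\to\Sht_{\cG,N}$, for independent legs, which has finite fibers on geometric points.
\end{defn}

Legs lying over the generic point of $X^r$ are independent. The basic examples of shtuka varieties are the components of the Harder--Narasimhan truncations of the bounded stacks, for large $N$ \cite[Proposition 2.16]{Va}. For a division algebra that is sufficiently ramified relative to the bound, the components of the moduli stack itself are projective for large $N$ \cite{Laf,Lau}.

\begin{theorem}\label{th:global}
Let $Z$ be a shtuka variety and let $Y$ be a reduced affinoid space. A morphism $\DD^\times\times Y\to Z^{\an}$ extends to a morphism $\DD\times Y\to Z^{\an}$ if and only if it is bounded.
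\end{theorem}

\begin{theorem}\label{th:proj}
Let $Z$ be a projective shtuka variety and let $L$ be a test field.
\begin{enumerate}
\item For any reduced rigid space $Y$, every morphism $\DD^\times\times Y\to Z^{\an}$ extends uniquely to $\DD\times Y$.
\item For any variety $V$ over $L$, every morphism $V^{\an}\to Z_L^{\an}$ is algebraic.
\item For any smooth connected algebraic group $H$ over $L$, every morphism $H^{\an}\to Z_L^{\an}$ is constant.
\item $Z^{\an}$ is Kobayashi hyperbolic.
\end{enumerate}
\end{theorem}

Part (3) is Brody hyperbolicity in the sense of \cite{JV}. Neither the boundedness nor the hypothesis on the legs can be omitted.

\begin{prop}\label{p:counter}
Let $K$ be algebraically closed. Consider Drinfeld's stack of shtukas of rank two with legs $x_1,x_2$ and level $N$, where $\deg N$ is sufficiently large.
\begin{enumerate}
\item Suppose the legs are independent. Then the stack has a quasi-projective open subscheme $Z$ that receives a non-constant morphism from $\bA^1$ and a non-algebraic morphism from $\bA^{1,\an}$. There is a morphism $\DD^\times\to Z^{\an}$ that does not extend to $\DD\to\ov Z^{\an}$ for any compactification $\ov Z$ of $Z$.
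\item Suppose $x_1\notin X(\ov\FF_q)$ and $x_2=\Fr(x_1)$. Then the same holds, and the morphism from $\DD^\times$ can be chosen bounded.
\end{enumerate}
\end{prop}

\section{A Schwarz lemma for lattices}\label{s:schwarz}
In this section $K$ is algebraically closed. Fix $c\ge1$ and $\theta_1,\dots,\theta_r\in\cO_K$ such that the elements $\theta_i^{q^j}$ ($j\ge0$) are pairwise distinct. The operator $\sigma$ raises the coefficients of a series in $t$ to the $q$-th power. Put
\[
\Pi=\prod_i(t-\theta_i)^c,\qquad \delta=\Pi^2,\qquad \delta_m=\delta\,\sigma(\delta)\cdots\sigma^{m-1}(\delta).
\]

\subsection{Rings of series}\label{ss:rings}
Let $R$ be a reduced affinoid algebra with its supremum norm. For $g=\sum_{i\in\ZZ}g_it^i$ with $g_i\in R$, put $\|g\|=\sup\|g_i\|$, $g^-=\sum_{i<0}g_it^i$ and $g^+=g-g^-$. The norm of a matrix is the maximum of the norms of its entries. We treat two cases at once.
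\begin{itemize}
\item {\em Global case.} $\cL_R$ consists of the series with $\|g\|<\infty$ and $g_i=0$ for $i\gg0$.
\item {\em Local case.} All $|\theta_i|<1$, and $\cL_R$ consists of the series with $\|g\|<\infty$ and $g_i\to0$ as $i\to-\infty$.
\end{itemize}
In both cases $\cL_R$ is a normed ring, $\delta_m$ is a unit, and $\|\delta_m^{\pm1}\|=1$. Let $\cL_R^+$ be the subring where $g^-=0$.

The sequence $(\theta_{i'}^{q^j})_j$ either has pairwise distinct reductions or accumulates only at elements of $\ov\FF_q$. No $\theta_i$ lies in $\ov\FF_q$. Hence there is $\alpha\in|K^\times|$, $\alpha<1$, with $|\theta_i-\theta_{i'}^{q^j}|>\alpha$ unless $(i',j)=(i,0)$. Applying Frobenius, we see that the discs
\[
\Delta_{ij}=\{|t-\theta_i^{q^j}|\le\alpha^{q^j}\}\qquad(1\le i\le r,\ j\ge0)
\]
are pairwise disjoint. Put $\kappa=\alpha^{-2cr}$. The same $\kappa$ serves for every extension of $K$.

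\begin{prop}\label{p:root}
Let $g$ be a square matrix over $\cL_K$ with $\delta\sigma(g)=AgA'$, where $A,A'$ are matrices over $\cL_K^+$ of norm at most $C$, and $C\ge1$. Suppose that $0<\lambda<\kappa^{-q}$ and
\[
\|(\delta_mg)^-\|=O(\lambda^{q^m})\qquad(m\to\infty).
\]
Then $\|g^-\|\le\kappa^{q+1}C^2\lambda$, whatever the implied constant.
\end{prop}
\begin{proof}
Let $\cP_m\subset\cL_K$ be the space of rational functions $w/\delta_m$ with $w\in K[t]$ and $\deg w<\deg\delta_m$. An element $h\in\cP_m$ is the sum of its principal parts $h_{ij}$ at the points $\theta_i^{q^j}$, $j<m$. Let $\|h_{ij}\|'$ be the Gauss norm of $h_{ij}$ on the boundary of $\Delta_{ij}$, and let $\|h\|'=\max\|h_{ij}\|'$. Then
\begin{equation}\label{compare}
\|h\|\le\|h\|'\le\kappa^{q^m}\|h\|\qquad(h\in\cP_m).
\end{equation}
The first inequality holds because $\alpha<1$. For the second, $\|h_{ij}\|'$ is at most the Gauss norm of $h$ on the boundary of $\Delta_{ij}$. There $|w|\le\|w\|=\|h\|$, and $|\delta_m|\ge\kappa^{-(1+q+\dots+q^{m-1})}$ since the discs are disjoint.

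Division with remainder by $\delta_m$ is available in $\cL_K^+$; in the local case it is Weierstrass division. So for $a\in\cL_K^+$ the series $(a/\delta_m)^-$ lies in $\cP_m$ and has the same principal parts as $a/\delta_m$. Define matrices over $\cP_m$ by
\[
h_m=\bigl(\delta_m^{-1}(\delta_mg)^+\bigr)^-.
\]
The hypothesis gives $\|g^--h_m\|=O(\lambda^{q^m})$. Put $\lambda_1=\kappa^q\lambda<1$. By \eqref{compare} we have $\|h_{m+1}-h_m\|'=O(\lambda_1^{q^m})$. Hence the principal parts $(h_m)_{ij}$ converge, uniformly in $(i,j)$, to limits $\gamma_{ij}$. Since $h_j$ has no pole at $\theta_i^{q^j}$, we obtain
\begin{equation}\label{decay}
\|\gamma_{ij}\|'=O(\lambda_1^{q^j}),\qquad \|g^-\|=\lim_m\|h_m\|\le\sup_{i,j}\|\gamma_{ij}\|'.
\end{equation}

The equation for $g$ implies $(\delta\sigma(g^-)-Ag^-A')^-=0$. Therefore the matrix $(\delta\sigma(h_m)-Ah_mA')^-$, whose entries lie in $\cP_{m+1}$, has norm $O(\lambda^{q^m})$. By \eqref{compare} it tends to zero for $\|\cdot\|'$. In the limit, $\delta\sigma(\gamma_{ij})$ and $A\gamma_{i,j+1}A'$ have the same principal part at $\theta_i^{q^{j+1}}$. On $\Delta_{i,j+1}$ the function $\delta^{-1}$ is analytic and bounded by $\kappa$. Thus
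\[
(\|\gamma_{ij}\|')^q=\|\sigma(\gamma_{ij})\|'\le\kappa C^2\,\|\gamma_{i,j+1}\|'.
\]
Iterating $m$ times gives
\[
\|\gamma_{ij}\|'\le(\kappa C^2)^{1/(q-1)}\,(\|\gamma_{i,j+m}\|')^{1/q^m}.
\]
Let $m\to\infty$. The first half of \eqref{decay} yields $\|\gamma_{ij}\|'\le\kappa C^2\lambda_1^{q^j}$, and the second half finishes the proof.
\end{proof}

\begin{defn}\label{d:family}
Let $S$ be a smooth affinoid curve, $b\in\GL_n(\cL_K)$ and $C\ge1$. A {\em family of lattices over $S$ with bound $C$} consists of a finite covering of $S$ by affinoid open subsets $U$ and of matrices $B_U\in\GL_n(\cL_{\cO(U)})$, subject to two conditions.
\begin{enumerate}
\item Put $\tau_U=B_U^{-1}b\,\sigma(B_U)$. Then $\Pi\tau_U$ and $\Pi\tau_U^{-1}$ have entries in $\cL^+_{\cO(U)}$ and norm at most $C$.
\item There is a matrix $G$ over $\cL_{\cO(S)}$, with $n$ rows, such that each $Q_U=B_U^{-1}G$ has entries in $\cL^+_{\cO(U)}$, and $Q_U(s)$ has a right inverse over $\cL_K^+$ for all $s\in U(K)$.
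\end{enumerate}
\end{defn}
The columns of $B_U$ are a local basis of the family, and the columns of $G$ are global generators. No bound on $\|G\|$ is required.

\subsection{The classical Schwarz lemma}
For $s_0,s_1\in S(K)$, let $\lambda_S(s_0,s_1)$ be the infimum of the numbers $\lambda>0$ such that $|\varphi(s_1)|\le\lambda^e\|\varphi\|$ whenever $e\ge1$ and $\varphi\in\cO(S)$ vanishes to order at least $e$ at $s_0$. Suppose $h$ is meromorphic on $S$, with a pole of order $l$ at $s_0$ and no other pole. The maximum principle applied to $\varphi^lh^e$ gives
\begin{equation}\label{green}
\lambda_S(s_0,s_1)^l\,|h(s_1)|\le\max_{\partial S}|h|\qquad(s_1\ne s_0),
\end{equation}
where $\partial S$ is the Shilov boundary. Taking $h=z/(z-z_0)^2$, we get
\begin{equation}\label{annulus}
\lambda_S(z_0,z_1)\le|z_1|^{1/2}\quad\text{for } S=\{|z_0|^2\le|z|\le1\},\quad 0<|z_0|\le|z_1|<1.
\end{equation}

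\begin{theorem}\label{th:schwarz}
Let $(B_U)$ be a family of lattices over $S$ with bound $C$. Let $s_0\in U_0(K)$ and $s_1\in U_1(K)$ satisfy $\lambda_S(s_0,s_1)<\kappa^{-q}$. Then
\[
\bigl\|\bigl(B_{U_0}(s_0)^{-1}B_{U_1}(s_1)\bigr)^-\bigr\|\le\kappa^{q+1}C^2\,\lambda_S(s_0,s_1).
\]
\end{theorem}
\begin{proof}
Put $B_0=B_{U_0}(s_0)$, $\tau_0=\tau_{U_0}(s_0)$ and $g_U=B_0^{-1}B_U$. Then $g_U\tau_U=\tau_0\sigma(g_U)$, so
\begin{equation}\label{frob}
\delta g_U=(\Pi\tau_0)\,\sigma(g_U)\,(\Pi\tau_U^{-1}),\qquad
\delta\sigma(g_U)=(\Pi\tau_0^{-1})\,g_U\,(\Pi\tau_U).
\end{equation}
Iterating the first equation gives $\delta_mg_{U_0}=A_m\sigma^m(g_{U_0})A_m'$ with $A_m,A_m'$ over $\cL^+_{\cO(U_0)}$. Hence on $U_0$
\[
(\delta_mB_0^{-1}G)^-=\bigl(A_m\,\sigma^m(g_{U_0}-1)\,A_m'\,Q_{U_0}\bigr)^-.
\]
Since $g_{U_0}(s_0)=1$, every coefficient of the right side vanishes to order at least $q^m$ at $s_0$. The coefficients of the left side are analytic on all of $S$, of norm at most $\|B_0^{-1}G\|$. So for any $\lambda>\lambda_S(s_0,s_1)$,
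\[
\|(\delta_mB_0^{-1}G(s_1))^-\|\le\|B_0^{-1}G\|\,\lambda^{q^m}.
\]
Multiplying by a right inverse of $Q_{U_1}(s_1)$ gives $\|(\delta_mg_{U_1}(s_1))^-\|=O(\lambda^{q^m})$. Now apply Proposition \ref{p:root} to the second equation in \eqref{frob} at $s_1$, and let $\lambda$ decrease to $\lambda_S(s_0,s_1)$.
\end{proof}

\section{Extension of local shtukas}

\subsection{A criterion for extension}\label{ss:criterion}
Let $T$ be either $\cM_K^{\rig}$, or $P_K^{\an}$ for a projective scheme $P$ over $\FF_q$. There is a specialization map $\spe$ from $T(L)$ to the points of $\cM$, respectively $P$, over the residue field $\widetilde L$ of $L$. The tubes of the affine open subsets of the special fiber form an admissible covering of $T$. Each tube is a closed subspace of a product of closed and open unit discs, whose coordinates we call {\em tube coordinates}.

Let $\pi:Z\to T$ be a finite morphism of rigid spaces, and let $W\subset Z$ be an admissible open subset. Consider the following property.
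\begin{enumerate}
\item[(S)] There is $\eps\in|K^\times|$, $\eps<1$, such that for every test field $L$ and every morphism $f:\DD_L^\times\to W_L$, the map $\spe\circ\pi\circ f$ is constant on $\{z\in L:0<|z|\le\eps\}$.
\end{enumerate}

\begin{lemma}\label{l:criterion}
\begin{enumerate}
\item Let $V$ be a smooth connected curve over $L$. A morphism $f:V^{\an}\to Z_L$ is constant if $\spe\circ\pi\circ f$ is constant.
\item If \textup{(S)} holds and $Y$ is reduced, every morphism $f:\DD^\times\times Y\to W$ extends uniquely to $\DD\times Y\to Z$.
\item If \textup{(S)} holds with $W=Z$, then every morphism $\GG_{m,L}^{\an}\to Z_L$ is constant, and $Z$ is Kobayashi hyperbolic.
\end{enumerate}
\end{lemma}
\begin{proof}
For a reduced affinoid $Y$, a bounded analytic function on $\DD^\times\times Y$ extends to $\DD\times Y$, as one sees from its Laurent expansion.

(1) The tube coordinates pull back to bounded functions on $V^{\an}$. These extend to the compactification of $V$ and are constant. So $\pi\circ f$ is constant, and $\pi$ is finite.

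(2) Uniqueness follows from separatedness, so we may work locally on $Y$. Fix $z_0\in K$ with $|z_0|=\eps$. We may assume that $Y$ is affinoid and that $\pi f(\{z_0\}\times Y)$ lies in a single tube. Applying (S) to the slices $\DD^\times\times\{y\}$, we see that $\pi f$ maps $\{0<|z|\le\eps\}\times Y$ into this tube. The pulled back tube coordinates extend across $z=0$ and attain their maximum on $\{|z|=\eps\}\times Y$. In particular, those belonging to open discs have supremum less than $1$. Thus $f$ maps $\{0<|z|\le\eps\}\times Y$ into an affinoid open subset of $Z$. The functions on this affinoid pull back to bounded functions, so $f$ extends.

(3) The first statement follows from (1) by applying (S) to $f(az)$ for large $|a|$. For the second, let $y\in Z(L)$ and let $u_j$ be the coordinates of a tube containing $\pi(y)$. Let $Z'\subset Z_L$ be the affinoid defined, over this tube, by $|u_j-u_j(y)|\le\eps$.

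Suppose $f:\DD_L\to Z_L$ and $f(a)\in Z'$. Apply (S) twice, with punctures at two different points of the disc $|z-a|\le\eps$. This shows that $\pi f$ maps that disc into the tube. Hence $f$ maps the disc $|z-a|\le\eps^2$ into $Z'$. For $\varphi\in\cO(Z')$ with $|\varphi|\le1$ we get
\[
|\varphi(f(z))-\varphi(f(a))|\le\eps^{-2}|z-a|\qquad(|z-a|\le\eps^2).
\]
So a chain from $y$ to $y'$ of length less than $\eps^2$ has all its vertices in $Z'$, and its length is at least $\eps^2|\varphi(y)-\varphi(y')|$. Such functions $\varphi$ separate the points of $Z'$.
\end{proof}

\begin{prop}\label{p:local}
In the setting of \S\ref{ss:local}, there is $\lambda_0>0$ with the following property. Let $S$ be a smooth connected affinoid curve over a test field $L$, and let $f:S\to\cM_L^{\rig}$ be a morphism. If $\lambda_S(s_0,s_1)<\lambda_0$, then $\spe f(s_0)=\spe f(s_1)$.
\end{prop}
\begin{proof}
We use the local case of \S\ref{s:schwarz} with $r=1$ and $\theta_1=\zeta$, and we take $\lambda_0=\kappa^{-q-1}$.

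By Raynaud's theory, $f$ comes from a morphism $\fS\to\cM$, where $\fS$ is an admissible blow-up of an affine formal model of $S$. We obtain a locally free $\cO_\fS[[t]]$-module $M$ of rank $n$ with a Frobenius $\tau$. The quasi-isogeny modulo $\zeta$ lifts uniquely modulo every power of $\zeta$ \cite[Proposition 2.11]{AH1}. Consider an affine open $\mathrm{Spf}\,R$ on which $M$ is free, with generic fiber $U$. There the lifted quasi-isogeny is a matrix
\[
B_U\in\GL_n\bigl(\varprojlim_j\,(R/\zeta^j)((t))\bigr)\subset\GL_n(\cL_{\cO(U)}),\qquad B_U\tau=b\,\sigma(B_U).
\]
Condition (1) of Definition \ref{d:family} holds with $C=1$.

To check (2), let $\cI\subset\cO_\fS$ be the invertible ideal of the blow-up. It contains a power of $\zeta$, and it is ample modulo $\zeta$. For large $l$, the sheaf $M/(\zeta,t)\otimes\cI^l$ is generated by finitely many sections and has no higher cohomology. Indeed, $\fS/\zeta$ is flat and of finite presentation over $\cO_L/\zeta$, so Serre's theorems apply by noetherian approximation. The graded pieces of the $(\zeta,t)$-adic filtration on $M\otimes\cI^l$ are direct sums of copies of this sheaf. So the sections lift to $M\otimes\cI^l$, and they generate it by Nakayama's lemma. Their images under the quasi-isogeny form the required matrix $G$.

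By Theorem \ref{th:schwarz}, the matrix $g=B_{U_0}(s_0)^{-1}B_{U_1}(s_1)$ satisfies $\|g^-\|<1$. So its reduction $\widetilde g\in\GL_n(\widetilde L((t)))$ has entries in $\widetilde L[[t]]$. The $t$-adic valuation of the determinant of the quasi-isogeny is locally constant on the special fiber of $\fS$, which is connected. Hence $\widetilde g\in\GL_n(\widetilde L[[t]])$.

Now $\widetilde g$ is induced by the quasi-isogeny between the local $\cG$-shtukas $\spe f(s_1)$ and $\spe f(s_0)$ that matches their rigidifications. Since $\cG$ is closed in $\GL_n$, this quasi-isogeny is an isomorphism. The two points of $\cM$ are therefore equal.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}
Proposition \ref{p:local} and \eqref{annulus} give (S) for $W=Z$. Parts (1) and (3) follow from Lemma \ref{l:criterion}.

For (2), any two points of $V$ are joined by a chain of curves. So we may assume that $V$ is a smooth connected curve, with compactification $\ov V$. Let $s_0\ne s_1$ be points of $V(L)$. By Riemann--Roch there is a non-constant rational function $h$ whose only pole is $s_0$, which vanishes on $\ov V\smallsetminus V$, and which does not vanish at $s_1$. For small $\eta\in|L^\times|$, the set $S=\{|h|\ge\eta\}$ is an affinoid in $V^{\an}$ containing $s_0$ and $s_1$. It is connected, since each of its components contains a pole of $h$. We have $|h|=\eta$ on $\partial S$, so $\lambda_S(s_0,s_1)\to0$ as $\eta\to0$ by \eqref{green}. Proposition \ref{p:local} shows that the specialization is constant on $V(L)$, and Lemma \ref{l:criterion}(1) applies.
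\qed

\section{Extension of global shtukas}
In this section $Z$ is a shtuka variety. We first pass to vector bundles on the projective line.

\begin{lemma}\label{l:P1}
There are finitely many elements $\theta_i\in\cO_K$, with all $\theta_i^{q^j}$ distinct, and a family $(E,\tau)$ of $\GL_n$-shtukas on $\PP^1\times Z$ with legs $\theta_i$, such that each isomorphism class occurs at only finitely many geometric points of $Z$.
\end{lemma}
\begin{proof}
Choose a closed embedding $\cG\hookrightarrow\GL(\cV)$ for a vector bundle $\cV$ on $X$ \cite[Proposition 2.2]{AH2}. The induced map on moduli of shtukas is finite, by a theorem of Breutmann \cite{Br}; see \cite[Theorem 2.5]{Yu}. Forgetting the level is also finite. This gives a family of vector bundle shtukas on $X\times Z$ with the required finiteness. We push it forward along a suitable function $t:X\to\PP^1$.

Let $v$ be a closed point of $X$ to which no leg specializes, and put $R=\cO(X\smallsetminus v)$. The leg $x_i$ is an embedding $\iota_i:F\to K$ with $\iota_i(R)\subset\cO_K$. For $i\ne i'$ and $m>0$, independence shows that
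\[
F_{i,i',m}=\{a\in F:\iota_i(a)=\iota_{i'}(a)^{q^m}\}
\]
is a proper subfield of $F$. Suppose it contains a non-constant $a$. Then the compositum $F'=\iota_i(F)\iota_{i'}(F)$ is finite over $\FF_q(\iota_i(a))$. Computing its degree in two ways gives $[F':\iota_iF]=q^m[F':\iota_{i'}F]$, which determines $m$. So only finitely many distinct subfields arise.

A proper subfield of $F$ meets $R$ in an additive subgroup of infinite index, because a subring of finite index contains a nonzero ideal of $R$. By B.~H.~Neumann's lemma, finitely many such subgroups do not cover $R$. Choose $t\in R$ outside $\FF_q$ and all the $F_{i,i',m}$. Let the $\theta_i$ be the elements $\iota_i(t)$, with repetitions removed. They have the required property.

The original shtuka is recovered from its direct image $E$ together with the action of $t_*\cO_X$. This action is a $\tau$-invariant section of $(t_*\cO_X)^\vee\otimes E^\vee\otimes E$. Over a geometric point there are only finitely many such sections \cite[Proposition 4.2]{Yu}.
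\end{proof}

We fix this family, write again $r$ for the number of the $\theta_i$, and use the global case of \S\ref{s:schwarz}. We take $c$ so large that $\Pi\tau^{\pm1}$ are regular on $\bA^1\times Z$. Let $\pr:\PP^1\times Z\to Z$ be the projection.

\subsection{Framings}\label{ss:framing}
Put $u=1/t$. Let $Z_j\to Z$ be the scheme of $\tau$-invariant bases of $E$ modulo $u^j$ at $\infty$. By Lang's theorem it is a finite \'etale torsor under $\Gamma_j=\GL_n(\FF_q[u]/u^j)$. A {\em framing} of a morphism to $Z$ or $Z^{\an}$ is a compatible system of lifts to all the $Z_j$.

A framing of $y\in Z(L)$ identifies the completion of $E_y$ at $\infty$ with $L[[u]]^n$, and $\tau$ with $\sigma$. We then have
\[
M_y:=H^0(\bA^1,E_y)\subset L((u))^n,\qquad M_y^j:=H^0(\PP^1,E_y(j))=M_y\cap t^jL[[u]]^n.
\]

Fix $k$ such that every $E_y$ is a direct sum of line bundles of degrees between $-k$ and $k$. Put
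\[
l=2k+cr+1,\qquad \Lambda=t^k\FF_q[[u]]^n/t^{k-l}\FF_q[[u]]^n.
\]
The spaces $M_y^k$ are the fibers of the vector bundle $\pr_*E(k)$, and they inject into $\Lambda\otimes L$. So they define a $\Gamma_l$-equivariant morphism $\psi:Z_l\to\Gr_K$, where $\Gr$ is the scheme of subspaces of $\Lambda$. It descends to a morphism $Z\to P_K$, where $P=\Gr/\Gamma_l$.

\begin{lemma}\label{l:qf}
The morphism $Z\to P_K$ is quasi-finite.
\end{lemma}
\begin{proof}
Let $y,y'$ be framed points with the same image under $\psi$. There is a linear bijection $\iota:M_y^k\to M_{y'}^k$ with $\iota(v)\equiv v$ modulo $u^{l-k}$. Since $M_{y'}^{k-l+cr}=0$, the map $\iota$ preserves every relation of the form
\[
\sum a_iv_i=0\quad\text{or}\quad\sum a_iv_i=\Pi\sigma(v),\qquad v,v_i\in M_y^k,\quad a_i\in L[t],\quad \deg a_i\le cr.
\]
The bundle $E_y(k)$ is a sum of line bundles of non-negative degree. So $M_y^k$ generates the $L[t]$-module $M_y$, with relations generated in degree one, and $M_y^{k+cr}=\sum_{j=0}^{cr}t^jM_y^k$. The last space contains $\Pi\sigma(M_y^k)$. Therefore $\iota$ extends to an $L[t]$-linear map $M_y\to M_{y'}$ commuting with $\Pi\sigma$. It is bijective by symmetry. It extends over $\infty$ because $M_y^k$ and $M_{y'}^k$ generate $E_y(k)$ and $E_{y'}(k)$. So the two shtukas are isomorphic, and Lemma \ref{l:P1} applies.
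\end{proof}

By Zariski's main theorem, $Z$ is open in a scheme $\ov Z$ that is finite over $P_K$.

\subsection{Uniform bounds}\label{ss:bounds}
Fix a finite union $W$ of affinoid open subsets of $Z^{\an}$. By Horrocks's theorem \cite{Ho}, Zariski locally on $Z$ the bundle $E$ is free on both standard affine lines in $\PP^1$. So $W$ is covered by finitely many affinoids, which we call {\em charts}, over which such bases are given. On a chart, let $\tau$ and $\tau_\infty$ be the matrices of Frobenius on the $t$-line and on the $u$-line. Let $J$ express the first basis in terms of the second.

The entries of $\tau_\infty^{\pm1}$ are polynomials in $u$ divided by $\prod_i(1-\theta_iu)^c$, so they are power series in $u$ with bounded coefficients. Choose $C\ge1$ bounding the norms of $\Pi\tau^{\pm1}$, $\tau_\infty^{\pm1}$ and $J^{\pm1}$ at all points of all charts. Choose $k_0\ge0$ bounding the degrees in $t$ of the matrices $J^{\pm1}$.

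A framing of a point $y$ in a chart is a matrix $\Phi\in\GL_n(L[[u]])$ with $\tau_\infty\sigma(\Phi)=\Phi$. Thus $\sigma(\Phi)=\tau_\infty^{-1}\Phi$ and $\sigma(\Phi^{-1})=\Phi^{-1}\tau_\infty$. Modulo any power of $u$ this gives $\|\Phi^{\pm1}\|^q\le C\|\Phi^{\pm1}\|$. Hence
\begin{equation}\label{Phi}
\|\Phi^{\pm1}\|\le C.
\end{equation}
The columns of $B=\Phi^{-1}J$ form a basis of $M_y$, and
\begin{equation}\label{B}
\sigma(B)=B\tau,\qquad\|B^{\pm1}\|\le C^2,\qquad\deg_tB^{\pm1}\le k_0.
\end{equation}

In what follows, $\eta_\rho$ is the Gauss point of radius $\rho$ in the Berkovich space of $\DD$, and $\cH(\xi)$ is the completed residue field of a point $\xi$. We write $\partial_j$ for the $j$-th Hasse derivative with respect to $z$. It extends uniquely to \'etale covers.

\begin{prop}\label{p:monodromy}
Let $e$ be the prime-to-$p$ part of the order of $\GL_n(\FF_q)$. There is $a\in K^\times$, $|a|<1$, such that for every test field $L$ and every morphism $f:\DD_L^\times\to W_L$, the morphism $z\mapsto f((az)^e)$ on $\DD^\times_L$ admits a framing.
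\end{prop}
\begin{proof}
Put $\eps=C^{-4}/2$. Fix $j_0$, and let $S\to\DD_L^\times$ be the pullback of $Z_{j_0}$ by $f$. We claim that for every $\rho\le1$ and every point $\xi$ of $S$ above $\eta_\rho$,
\begin{equation}\label{hasse}
|\partial_j\varphi|\le(\eps\rho)^{-j}|\varphi|\qquad(\varphi\in\cH(\xi),\ j\ge0).
\end{equation}

Let $\cT$ be the algebra of power series in $w$ over $\cH(\xi)$ that converge on $|w|\le\eps\rho$, with its Gauss norm. Taylor expansion $\varphi(z)\mapsto\varphi(z+w)$ is a homomorphism $\Tay:\cH(\eta_\rho)\to\cT$ with $|\Tay(\varphi)-\varphi|\le\eps|\varphi|$. Choose a chart containing $f(\eta_\rho)$, and view $\tau_\infty$ as a matrix over $\cH(\eta_\rho)[u]/u^{j_0}$. The point $\xi$ gives a solution $\Phi$ of $\tau_\infty\sigma(\Phi)=\Phi$ over $\cH(\xi)[u]/u^{j_0}$. Since $C^4\eps<1$, the map
\[
g\mapsto\tau_\infty\,\sigma(g)\,\Tay(\tau_\infty)^{-1}
\]
is a contraction of the ball $\|g-1\|\le C^2\eps$ of matrices over $\cT[u]/u^{j_0}$. Its fixed point $g$ equals $1$ at $w=0$, and $\Phi'=g^{-1}\Phi$ satisfies $\Tay(\tau_\infty)\sigma(\Phi')=\Phi'$.

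Thus $\Phi\mapsto\Phi'$ extends $\Tay$ to a homomorphism $\cH(\xi)\to\cT$ that is the identity at $w=0$. By \'etaleness this homomorphism is $\varphi\mapsto\sum_j(\partial_j\varphi)w^j$. The Gauss norm is multiplicative, and the absolute value of the complete field $\cH(\eta_\rho)$ extends uniquely to $\cH(\xi)$. So the homomorphism is an isometry, which proves \eqref{hasse}.

By Lemma \ref{l:tame} below, near the puncture $S$ is a union of Kummer covers whose degree is prime to $p$ and divides $|\Gamma_{j_0}|$. This degree divides $e$. Replace $f$ by $f(z^e)$. This is again a map to $W_L$, so \eqref{hasse} still holds. Now $S$ is trivial near the puncture, and so extends to a finite \'etale torsor $\ov S\to\DD_L$.

For $\varphi\in\cO(\ov S)$, the function $\partial_j\varphi$ attains its maximum above $\eta_1$. Hence $\|\partial_j\varphi\|\le\eps^{-j}\|\varphi\|$. The Taylor expansions at a point above $z=0$ therefore converge on $|z|<\eps$, and they define a section of $\ov S$ over this disc. The radius does not depend on $j_0$, so any $a$ with $0<|a|<\eps$ will do. The sections can be chosen compatibly, since for each $j_0$ they form a finite nonempty set.
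\end{proof}

\begin{lemma}\label{l:tame}
Let $S\to\DD_L^\times$ be a torsor under a finite group $\Gamma$ that satisfies \eqref{hasse} for $j=1$ and some $\eps>0$. Then over a smaller punctured disc, $S$ is a disjoint union of covers $z=w^m$ with $p\nmid m$.
\end{lemma}
\begin{proof}
By simultaneous semistable reduction, all radii $\rho\in|L^\times|\cap(0,1)$ outside a discrete set are {\em regular}, in the sense that the preimage of a thin open annulus around $\eta_\rho$ is a disjoint union of open annuli. These are permuted transitively by $\Gamma$. If each has degree $m=m(\rho)$, there are $|\Gamma|/m$ of them. On one of them choose a coordinate $w$ with $|w|$ increasing with $|z|$. Then $z=\sum a_iw^i$ has dominant exponent $m$, and
\[
\frac{dz}z=\varphi(w)\frac{dw}w
\]
for a unit $\varphi$. Let $\nu=\nu(\rho)$ be the dominant exponent of $\varphi$, and put $s(\rho)=\nu|\Gamma|/m\in\ZZ$.

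The absolute value $\beta(\rho)\le1$ of $\varphi$ above $\eta_\rho$ is the different of the extension of completed residue fields. It is a continuous, piecewise monomial function of $\rho$ \cite[\S2.4, \S4.1]{CTT}. The slope of $\log\beta$ with respect to $\log\rho$ is $s(\rho)/|\Gamma|$. The hypothesis, applied to the function $w$, gives $\beta\ge\eps$.

Let $\rho'<\rho$ be regular, and let $S'$ be the preimage of $\{\rho'<|z|<\rho\}$. Gluing a disc to each end of $S'$ gives a smooth projective curve. Its canonical bundle is trivialized on $S'$ by $dz/z$. Each inner end contributes $\nu(\rho')-1$ to the degree of this bundle, and each outer end contributes $-\nu(\rho)-1$. Therefore
\begin{equation}\label{RH}
s(\rho')-s(\rho)=\sum_{S''}\bigl(2\,\mathrm{genus}(S'')-2+\#\mathrm{ends}(S'')\bigr),
\end{equation}
where $S''$ runs over the components of $S'$. Each component has at least two ends, so every term is non-negative.

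Thus the integer $s(\rho)$ does not decrease as $\rho\to0$. Since $\log\beta$ is bounded, $s(\rho)=0$ for all small $\rho$. For such $\rho$ the series $w\,dz/dw=\sum ia_iw^i$ has dominant exponent $m$, so $p\nmid m$. Moreover \eqref{RH} shows that every $S''$ is an annulus. On it, $z$ is a unit whose dominant exponent $m$ is prime to $p$, so $z$ has an $m$-th root. Letting $\rho'\to0$ proves the lemma.
\end{proof}

\begin{prop}\label{p:global}
Property \textup{(S)} of \S\ref{ss:criterion} holds for $W\subset\ov Z^{\an}\to P_K^{\an}$.
\end{prop}
\begin{proof}
Let $f:\DD_L^\times\to W_L$ be a morphism. By Proposition \ref{p:monodromy} we may assume that $f$ is framed. Let $0<|z_0|\le|z_1|<\kappa^{-2q}$, and let $S$ be the annulus in \eqref{annulus}. Cover $S$ by the preimages $U$ of the charts. By \eqref{B}, the matrices $B_U=\Phi^{-1}J$ satisfy Definition \ref{d:family}(1) with $b=1$. For condition (2), choose finitely many generators of the vector bundle $f^*\pr_*E(k)$ on $S$, and take their expansions at $\infty$ as the columns of $G$.

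Put $y_i=f(z_i)$, and let $B_i$ be the basis matrix at $y_i$. We write $\ll$ for an inequality up to a constant independent of $L$, $f$, $z_0$ and $z_1$. By Theorem \ref{th:schwarz}, the matrix $g=B_0^{-1}B_1$ satisfies
\[
\|g^-\|\ll|z_1|^{1/2}.
\]
Let $v\in M_{y_1}^k$. Write $v=B_1a$, where $a$ is a polynomial vector of degree at most $k+k_0$, and put $v'=B_0g^+a\in M_{y_0}$. Then $v-v'=B_0g^-a$. By \eqref{B},
\[
\|v-v'\|\ll|z_1|^{1/2}\|v\|,\qquad v'\in M_{y_0}^{k'},\quad\text{where } k'=k+2k_0.
\]

Consider the following maps of vector bundles on $Z$:
\[
\pr_*E(k')\to\pr_*\bigl(E(k')/E(k)\bigr),\qquad \pr_*E(k)\to\pr_*\bigl(E(k)/E(k-l)\bigr).
\]
The first is surjective and the second is injective on fibers. So over each chart both have splittings, and these are bounded for the coefficient norms in the basis on the $u$-line. By \eqref{Phi}, those norms differ from the norms given by any framing by a factor of at most $C$.

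The image of $v'$ under the first map has norm at most $\|v-v'\|$. Subtracting its lift, we obtain $v''\in M_{y_0}^k$ with $\|v-v''\|\ll|z_1|^{1/2}\|v\|$. The second splitting gives $\|v\|\ll\|\ov v\|$, where the bar denotes the image in $\Lambda\otimes L$. So when $|z_1|$ is below a uniform threshold,
\[
\|\ov v-\ov{v''}\|<\|\ov v\|\qquad\text{for all }v\ne0.
\]
This says that the reduction of the subspace $\psi(y_1)$ is contained in that of $\psi(y_0)$. The two subspaces have the same dimension, since $S$ is connected. So they have the same specialization in $\Gr$, and hence in $P$.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}
A map that extends is bounded, because $\DD\times Y$ is quasi-compact. Conversely, suppose the image lies in a set $W$ as in \S\ref{ss:bounds}. By Proposition \ref{p:global} and Lemma \ref{l:criterion}(2), the map extends to $\DD\times Y\to\ov Z^{\an}$. On the associated Berkovich spaces, $W$ is compact and hence closed, while $\DD^\times\times Y$ is dense in $\DD\times Y$. So the extension takes values in $W\subset Z^{\an}$.
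\qed

\subsection{Proof of Theorem \ref{th:proj}}
Here we may take $\ov Z=Z$ and $W=Z^{\an}$. Parts (1) and (4) follow from Proposition \ref{p:global} and Lemma \ref{l:criterion}. For the other two parts we may assume $K=L$.

(2) We reduce to curves; compare \cite{JK,Su} in characteristic zero. It suffices to show that the graph of $f:V^{\an}\to Z^{\an}$ is an algebraic subset of $V\times Z$. We may assume that $V$ is affine and irreducible, of dimension $m$. For $m=1$, apply (1) at the punctures of the normalization and use GAGA. This works over every test field.

For $m>1$ we use induction. Choose a finite surjection $V\to\bA^m$, and project to $\bA^{m-1}$. Let $L'$ be a completed algebraic closure of the residue field of the Gauss point of $\bA^{m-1}$. Let $\Omega\subset L'$ be the algebraic closure of $K(\bA^{m-1})$, and let $V'$ be the reduced fiber of $V$ over $\Omega$. On the curve $V'_{L'}$ the map $f$ is algebraic. An $\Omega$-point of $V'$ has Zariski closure of dimension $m-1$ in $V$, so by induction $f$ sends it to an $\Omega$-point of $Z$. Hence the graph of $f$ on $V'_{L'}$ is defined over $\Omega$. Its image in $V\times Z$ lies in a closed subvariety $\Sigma$ of dimension $m$.

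The analytic subset $\{v:(v,f(v))\in\Sigma^{\an}\}$ of $V^{\an}$ contains a point above the Gauss point of $\bA^m$. So it has dimension $m$. Analytification preserves irreducible components \cite[Theorem 2.3.1]{Co}. It follows that this subset is all of $V^{\an}$, and then that the graph of $f$, being an irreducible component of $\Sigma^{\an}$, is algebraic.

(3) By (2) the map is algebraic, and by Lemma \ref{l:criterion}(3) all maps from $\GG_m$ or $\GG_a$ to $Z$ are constant. A smooth connected affine group is generated by subgroups of these two kinds. By Chevalley's theorem we may therefore assume that $H$ is an abelian variety. Fix a polarization, pull $E$ back to $\PP^1\times H$, and write $E_a$ for its restriction to $\{a\}\times H$. We have $(\sigma^*E)_{a^q}=\Fr_H^*E_a$, and this is isomorphic to $E_{a^q}$ unless $a^q$ is a leg. On an abelian variety, a bundle is semistable if and only if its Frobenius pullback is \cite[Theorem 2.1]{MR}.

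For $a\in\PP^1(\ov\FF_q)$ the bundle $E_a$ is Frobenius periodic, hence semistable of degree zero. So all $E_a$ have degree zero, and the set of $a$ with $E_a$ not semistable is finite and contains no periodic point. Suppose it is nonempty, and take a maximal string $a,a^q,\dots,a^{q^{j-1}}$ in it. Then both $a$ and $a^{q^j}$ are legs, which contradicts independence. Thus all $E_a$ and all $(\sigma^*E)_a$ are semistable of degree zero.

The cokernel of $\Pi\tau:\sigma^*E\to E(cr)$ is killed by $\delta$. Its direct image on $H$ is the cokernel of $\pr_*(\sigma^*E/\delta)\to\pr_*(E(cr)/\delta)$. This is a map between semistable bundles of degree zero, so its cokernel has degree zero. The degree of $\det R\pr_*E$ is unchanged by twisting $E$, and is multiplied by $q$ when $E$ is replaced by $\sigma^*E$. Hence it is zero, and $\deg\pr_*E(k)=0$. On $H\times_ZZ_l$, the dual of $\det\pr_*E(k)$ is the pullback of the Pl\"ucker bundle by $\psi$. So $\psi$ is locally constant there, and the map $H\to Z$ is constant by Lemma \ref{l:qf}.
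\qed

\section{Counterexamples}
In this section $K$ is algebraically closed. A Drinfeld shtuka of rank two is a pair of injections $E\to E'\leftarrow\sigma^*E$ of rank two bundles on $X\times S$, whose cokernels are line bundles on $x_1$ and $x_2$ respectively. Bounding the degree and the Harder--Narasimhan polygon of $E$ defines an open substack, which is a quasi-projective scheme when $\deg N$ is large \cite[Proposition 2.16]{Va}.

\subsection{Proof of Proposition \ref{p:counter}}
Suppose $\iota:\bA^1\to Z$ is a non-constant morphism. Let $\varphi\ne0$ be an entire function with infinitely many zeros. Then $\iota\circ\varphi$ is non-constant and takes the value $\iota(0)$ infinitely often, so it is not algebraic. The non-constant map $z\mapsto\iota(\varphi(1/z))$ on $\DD^\times$ takes this value along a sequence tending to $0$. So it does not extend to $\DD\to\ov Z^{\an}$ for any compactification $\ov Z$. It is bounded if $\iota$ extends to $\PP^1$. It remains to construct $\iota$, with bundles in a bounded family independent of $N$.

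(1) We use one of Drinfeld's horocycles \cite{Dr}. By Lang's theorem there is a line bundle $\cN$ of degree zero on $X_K$ with
\[
\cN':=\cN(x_1)\cong(\sigma^*\cN)(x_2),
\]
and this shtuka of rank one has a level $N$ structure. Assume $\deg N\ge2$, so that $H^0(\cN'(-N))=0$. The vector group $H^1(\cN(-N))$ classifies extensions of $\cO$ by $\cN$ with a splitting over $N$, and likewise for $\cN'$. Let $j$ and $j'$ be induced by the inclusions of $\cN$ and $\sigma^*\cN$ in $\cN'$. Consider the homomorphism of vector groups
\[
H^1(\cN(-N))\to H^1(\cN'(-N)),\qquad \xi\mapsto j(\xi)-j'(\sigma^*\xi).
\]
Its differential is $j$, which is surjective with one-dimensional kernel. So the identity component of its kernel is isomorphic to $\GG_a$.

Over this $\GG_a$, the universal extension $E$ and its pullback $\sigma^*E$ have the same pushout $E'$, compatibly with the splittings. This is a family of Drinfeld shtukas with level $N$ structure, and each $E_\xi$ is semistable of degree zero. Suppose $E_0\cong E_\xi$ compatibly with the level structures. Then $E_\xi$ has a global section that restricts to the given splitting over $N$. The image of this section in $\cO$ is a constant, equal to $1$ on $N$. So the section splits the extension, and $\xi=0$. The family is therefore non-constant.

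(2) For $\ell\in\PP^1$, let $E_\ell\subset\cO^2$ be the subsheaf of sections whose value at $x_1$ lies in the line $\ell$. Then $E_\ell\to\cO^2\leftarrow\sigma^*E_\ell$ is a family of Drinfeld shtukas over $\PP^1$ with legs $x_1$ and $\Fr(x_1)$. The standard basis of $\cO^2$ gives it a level $N$ structure for every $N$. An isomorphism of shtukas $E_\ell\cong E_{\ell'}$ is a $\sigma$-invariant rational automorphism of $\cO^2$, hence an element of $\GL_2(F)$. It is regular and invertible at every closed point of $X$, so it lies in $\GL_2(\FF_q)$. Each isomorphism class thus occurs only finitely often, and the family is non-constant.
\qed

\end{document}
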